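\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ac}{\mathcal{A}_\mathrm{clamp}}

\begin{document}

\title[Stable and minimal elastic curves in any dimension]{Rigidity and characterization of stable and minimal elastic curves in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stability; elastica; $p$-elastica; clamped boundary condition; uniqueness.}
\subjclass[2020]{49Q10, 53A04.}

\begin{abstract}
We study convex curvature energies of clamped curves of fixed length in $\R^n$.
When the curvature oscillates, we prove that a global minimizer covers at most two periods of it, and that for $n\geq3$ a local minimizer has at most four interior vertices.
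Both bounds are optimal, and they extend the planar principles of Miura and Yoshizawa to space.
We deduce that for $n\geq3$ and every $p\in(1,\infty)$ the once covered circle is the only stable closed $p$-elastica, answering a question of Gruen and Miura.
For a class of energies containing the $p$-bending energy exactly when $p\geq2$, we obtain a necessary and sufficient condition for global minimality in $\R^n$, $n\geq3$.
In this class the minimizer is unique up to isometry for all boundary data, and every local minimizer is global if $n\geq4$.
\end{abstract}

\maketitle

\section{Introduction}

Knowing all solutions of an Euler--Lagrange equation leaves open which of them minimize the energy, globally or locally.
We consider this question for
\[
\F(\gamma):=\int_0^L f(k)\,ds,\qquad T:=\gamma',\quad \kappa:=T',\quad k:=|\kappa|,
\]
where $\gamma:[0,L]\to\R^n$ is parametrized by arclength.
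A curve of finite energy is called \emph{minimal} if it is a global minimizer, and \emph{stable} if it is a local minimizer.
The model cases are Euler's elastica, $f(x)=x^2$, and the $p$-elastica, $f(x)=x^p$ with $1<p<\infty$.

In the plane much is known.
Necessary conditions for clamped elasticae go back to Maddocks \cite{Mad} and Sachkov \cite{Sac1,Sac2}, and Miura--Yoshizawa \cite{MY} extended them to general $f$.
Miura--Wheeler \cite{MW} proved that a planar elastica with non-constant monotone curvature is uniquely minimal; see also \cite{SS}.
Under the pinned boundary condition, stable $p$-elasticae have been classified in all dimensions \cite{MY3}.

Less is known for clamped and closed curves in space.
Langer--Singer \cite{LS2} showed that the once covered circle is the only stable closed elastica in $\R^3$.
Gruen--Miura \cite{GM} determined the structure of non-planar $p$-elasticae and left the analogue of this theorem for $p\neq2$ as an open problem.
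Closed non-planar $p$-elasticae do exist for every $p$, by recent work of Gruen \cite{G}, who also describes the general clamped problem as widely open.

We extend the rigidity principles of \cite{MY} to all dimensions and use them to settle the problem on closed curves.
For $p\geq2$ and $n\geq3$ we then go beyond necessary conditions and characterize the clamped global minimizers.

Section~\ref{sec:main} contains the statements, and Section~\ref{sec:pre} describes the critical curves.
The rigidity principles are proved in Section~\ref{sec:rigid} and applied to closed curves in Section~\ref{sec:closed}.
Section~\ref{sec:char} treats characterization, uniqueness and optimality.

\section{Main results}\label{sec:main}

Assuming that minimizers are of class $C^2$, Theorems 2.1 and 2.3 of \cite{MY} give the following planar principles.
\begin{itemize}
\item[(P1)] A minimal curve does not exceed one period of its tangent.
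\item[(P2)] A stable curve with suitably periodic curvature has no three inflection points $s_1<s_2<s_3$ with $s_3-s_1<L$.
\end{itemize}
Their proofs rotate an arc whose end tangents agree.
The tangent of a spatial critical curve is in general not periodic, so such an arc need not exist.
In space, \cite[Theorems 7.1 and 7.2]{MY} give two conditional criteria for $f(x)=x^2$.
They require an arc whose chord and end tangents are coplanar, respectively collinear.

Fix $n\geq2$, $p\in(1,\infty)$, points $P_0,P_1\in\R^n$ with $|P_0-P_1|<L$, and unit vectors $V_0,V_1$.
Let $\Ac$ be the set of unit-speed curves $\gamma\in W^{2,p}(0,L;\R^n)$ with
\[
\gamma(0)=P_0,\quad\gamma(L)=P_1,\quad T(0)=V_0,\quad T(L)=V_1,
\]
equipped with the $W^{2,p}$-topology.
No curve in $\Ac$ is straight.
Throughout the paper we assume
\begin{equation}\tag{H}\label{H}
\text{$f\in C^1([0,\infty))$, and $f'$ is a homeomorphism of $[0,\infty)$ onto itself.}
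\end{equation}
No relation between $p$ and the growth of $f$ is needed.
The results of \cite{MY} allow any Borel $f$ but take regularity, and in (P2) periodicity, as hypotheses.
Under \eqref{H} we derive these properties.

\subsection{General rigidity principles}

Put $w:=f'(k)$ and $W:=w\kappa/k$, with $W:=0$ where $k=0$.

\begin{definition}
A curve $\gamma\in\Ac$ is \emph{critical} if $\gamma\in C^2$, $W\in C^1$, and there is $\lambda\in\R^n$ such that
\begin{equation}\label{EL}
W'+qT=\lambda,\qquad\text{where } q:=kw+\lambda\cdot T.
\end{equation}
It is \emph{twisted} if, in addition, it is non-planar and $k>0$ everywhere.
\end{definition}

The vector $\lambda$ is unique because $\gamma$ is not straight.
In Section~\ref{sec:pre} we show that every stable curve is critical.
We also show that a critical curve is a circular arc, a helix, a borderline curve (this class includes the flat-core curves), or \emph{oscillating}.
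The oscillating curves are the planar wavelike and orbitlike curves and all twisted curves other than helices.
For them $k$ is a piece of a function with least period $\tau>0$.
Its extremal points are spaced by $\tau/2$ and are called \emph{vertices}.
Since $k\geq0$, inflection points count as vertices.

\begin{theorem}[Rigidity of clamped global minimizers]\label{thm:global}
An oscillating critical curve with $L>2\tau$ is not minimal in $\Ac$.
\end{theorem}

\begin{theorem}[Rigidity of clamped local minimizers]\label{thm:local}
Let $\gamma\in\Ac$ be an oscillating critical curve with five vertices $0\leq s_1<\dots<s_5\leq L$ such that $s_5-s_1<L$.
If $n\geq3$, or if $k(s_1)=0$, then $\gamma$ is not stable in $\Ac$.
\end{theorem}

For a wavelike curve the tangent has period $2\tau$, and three consecutive inflection points span five vertices.
In that case we recover (P1) and (P2).
Both theorems are optimal in every dimension: there is a minimal curve with $L=2\tau$ and five vertices (Remark~\ref{rem:optimal}).

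\subsection{Closed curves}

Here the admissible curves are the unit-speed curves in $W^{2,p}(\R/L\Z;\R^n)$.

\begin{theorem}[Stability of closed curves]\label{thm:closed}
Let $n\geq3$.
A closed curve is stable if and only if it is a once covered circle.
In particular, this holds for the $p$-bending energy for every $p\in(1,\infty)$.
\end{theorem}

\subsection{Necessary and sufficient conditions}

We now add the hypothesis
\begin{equation}\tag{H$+$}\label{H+}
\text{$\hat f(x):=f(\sqrt x)$ is convex on $[0,\infty)$.}
\end{equation}
For $f(x)=x^p$ this means $p\geq2$.
Write $a:=f'(k)/k$, so that $W=a\kappa$.
Under \eqref{H+}, $a$ is a nondecreasing function of $k$ and extends continuously to $k=0$.
For a critical curve we define the scalar quadratic form
\[
Q[\psi]:=\int_0^L(a\psi'^2-q\psi^2)\,ds .
\]
We write $Q\geq0$ if $Q[\psi]\geq0$ for all $\psi\in H^1_0(0,L)$ with $\int_0^L\psi\,ds=0$.

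\begin{theorem}[Characterization of minimality]\label{thm:char}
Suppose that \eqref{H+} holds and $n\geq3$.
Let $\gamma\in\Ac$ be critical.
\begin{itemize}
\item[(i)] The curve $\gamma$ is minimal if and only if $Q\geq0$.
\item[(ii)] If $n\geq4$, or if $\gamma$ is planar, then $\gamma$ is stable if and only if it is minimal.
\item[(iii)] If $\gamma$ is twisted, then it is minimal if and only if $T(0)$, $T(s)$ and $\gamma(s)-\gamma(0)$ are linearly independent for every $s\in(0,L)$.
\end{itemize}
\end{theorem}

For $f(x)=x^2$ and $n=3$, the necessity in (iii) is essentially \cite[Theorem 7.1]{MY}.
Thus the obstruction found there is the only one.
For example, a helix is minimal exactly when it makes at most one turn.

\begin{theorem}[Uniqueness of minimizers]\label{thm:unique}
Suppose that \eqref{H+} holds and $n\geq3$.
For all boundary data, $\F$ has a minimizer in $\Ac$, and it is unique up to isometries of $\R^n$.
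If $V_0$, $V_1$, $P_1-P_0$ are linearly independent, there is exactly one minimizer.
\end{theorem}

Statements (i) and (iii) of Theorem~\ref{thm:char} fail for $f(x)=x^p$ with any $p<2$, and (ii) fails for twisted curves in $\R^3$ (Remarks~\ref{rem:p} and~\ref{rem:3}).
We do not characterize minimality for $p<2$ or for $n=2$, nor the stability of twisted clamped curves in $\R^3$.

\subsection{Two tricks}

Theorems~\ref{thm:global} and~\ref{thm:local} rest on the cut-and-paste idea of \cite{MY}: a competitor with the same energy and discontinuous curvature rules out minimality.
An arc can be put back in reversed position as soon as its chord makes equal angles with the two end tangents.
In the plane this symmetry appears in Sachkov's Maxwell strata \cite{Sac1}.
Our observation is that such an arc always exists with any prescribed midpoint and with length between $\tau$ and $2\tau$.

Theorems~\ref{thm:char} and~\ref{thm:unique} use the fact that $T$ takes values in a sphere.
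This turns the energy difference of two curves into a quadratic form.
The device comes from the theory of harmonic maps, see J\"ager--Kaul \cite{JK}.
There, uniqueness up to isometry and its link with stability in an unused direction are studied in \cite{SaSh,INSZ}.
We adapt it to the constraint on $\int T\,ds$ and to nonquadratic $f$.

\section{Preliminary}\label{sec:pre}

\subsection{The Euler--Lagrange equation}

Write $u\wedge v:=uv^\top-vu^\top$.
With $\langle\Omega,Z\rangle:=\frac12\operatorname{tr}(\Omega^\top Z)$, we have $u\cdot\Omega v=\langle\Omega,u\wedge v\rangle$ for skew-symmetric $\Omega$.

\begin{proposition}\label{prop:EL}
Every stable curve in $\Ac$ is critical, and in particular of class $C^2$.
\end{proposition}

\begin{proof}
Let $X$ be the linear space of bounded measurable skew-symmetric matrix fields $\Omega$ that vanish outside $\{k\leq m\}$ for some $m$.
For $\Omega\in X$ solve $R'=R\Omega$, $R(0)=I$, and let $\gamma_\Omega$ be the curve from $P_0$ with tangent $RT$.
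Its curvature is $|\kappa+\Omega T|$.
On each finite-dimensional subspace of $X$, the curve $\gamma_\Omega\in W^{2,p}$ depends continuously on $\Omega$, while $\F(\gamma_\Omega)$ and $(\gamma_\Omega'(L),\gamma_\Omega(L))$ are of class $C^1$.
For $\mu\perp V_1$ and $\lambda\in\R^n$, the derivatives at $\Omega=0$ satisfy
\[
\delta\F=\int_0^L\langle\Omega,W\wedge T\rangle\,ds,\qquad
\mu\cdot\delta T(L)+\lambda\cdot\delta\gamma(L)=\int_0^L\langle\Omega,Z\rangle\,ds,
\]
where $Z:=\mu\wedge V_1+\lambda\wedge(P_1-\gamma)$.

If $Z\equiv0$, then $Z'=T\wedge\lambda\equiv0$.
Since $\gamma$ is not straight, $\lambda=0$ and then $\mu=0$.
Hence the linearized constraint maps $X$ onto $V_1^\perp\times\R^n$.
Fix a subspace on which it is bijective, and apply Lagrange's rule to this subspace enlarged by an arbitrary $\Omega\in X$.
We get multipliers $\mu,\lambda$, independent of $\Omega$, with $T\wedge W=Z$ almost everywhere.

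Thus $W=-ZT$ is continuous.
By \eqref{H} so is $\kappa$, and then $W\in C^1$.
Finally, $W'=-(T\wedge\lambda)T-(T\wedge W)\kappa=\lambda-qT$.
\end{proof}

\subsection{Structure of critical curves}\label{sec:structure}

For $p$-elasticae the following description is known \cite{LS1,MY2,GM,G}.
We derive it under \eqref{H} alone.
Let $\gamma$ be critical and put $g(t):=\int_0^t(f')^{-1}$, a strictly convex increasing function.
Since $g(|W|)'=\kappa\cdot W'=\kappa\cdot\lambda$, there is a constant $h$ with
\begin{equation}\label{eq:h}
g(w)=\lambda\cdot T+h.
\end{equation}
If $\lambda=0$, then $k$ is constant and $T''=-k^2T$, so $\gamma$ is a circular arc.

Let $\lambda=\Lambda e$ with $\Lambda>0$ and $|e|=1$.
Denote the projection onto $e^\perp$ by a superscript $\perp$, and put
\[
z:=T\cdot e,\qquad y:=W\cdot e,\qquad r:=|\gamma^\perp|.
\]
By \eqref{eq:h}, $w$, $k$ and $q$ are continuous functions of $z$.
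The first two are strictly increasing, and $w$ is concave.
Equation \eqref{EL} gives $y'=\Lambda-qz$ and $(yT-zW)'=\Lambda T^\perp$.
It also shows that $T^\perp\wedge W^\perp$ is constant; let $c$ be its norm.
After a translation of $\gamma$ we therefore have
\begin{equation}\label{eq:cons}
\begin{gathered}
\Lambda\gamma^\perp=yT-zW,\qquad y^2=w^2(1-z^2)-c^2,\\
\Lambda^2r^2=w^2-c^2,\qquad (r^2)'=2y/\Lambda .
\end{gathered}
\end{equation}

\emph{The case $c>0$.}
Here $k>0$, $|z|<1$, and $T^\perp$ stays in a fixed plane, which we identify with $\mathbf C$.
This plane and $e$ span a three-dimensional space $E$, and $\gamma$ is twisted.
With a suitable orientation,
\begin{equation}\label{eq:phi}
T^\perp=\rho\exp(i\phi),\qquad\rho:=\sqrt{1-z^2},\qquad\phi'=\frac{c}{a\rho^2}>0.
\end{equation}
Put $Y(z):=w(z)^2(1-z^2)-c^2$.
Then $y^2=Y(z)$, $z'=y/a$ and $y'=Y'(z)/(2a)$.
On the interval $\{|z|<1,\ \Lambda z+h>0\}$, the function $Y$ has the sign of $w(z)-c/\sqrt{1-z^2}$.
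The latter is strictly concave and negative near both ends.

If its maximum is zero, then $z$ is constant.
This constant is nonzero because $qz=\Lambda$, and $\gamma$ is a helix.
Otherwise $\{Y\geq0\}$ is an interval $[z_-,z_+]$ whose endpoints are simple zeros of $Y$.
As $y'\neq0$ at these zeros, $z$ cannot rest there.
By separation of variables, $z$ oscillates between $z_\pm$ with period $\tau=2\int_{z_-}^{z_+}aY^{-1/2}dz$ and is even about each vertex.
Let $\omega>0$ be the increment of $\phi$ over one period.
By \eqref{eq:phi}, at each vertex $\sigma$,
\begin{equation}\label{eq:sym}
T(\sigma-t)=R_\sigma T(\sigma+t),
\end{equation}
where $R_\sigma$ is the hyperplane reflection fixing $e$, $T(\sigma)$ and $E^\perp$.

\emph{The case $c=0$.}
On a component $J$ of $\{k>0\}$, the pair $(T^\perp,W^\perp)$ solves the linear system $(T^\perp)'=W^\perp/a$, $(W^\perp)'=-qT^\perp$, with initial data on one line.
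So there is a unit vector $e_J\perp e$ such that
\begin{equation}\label{eq:theta}
T=\cos\theta\,e+\sin\theta\,e_J,\qquad|\theta'|=k(\cos\theta),\qquad(w\operatorname{sgn}\theta')'=-\Lambda\sin\theta .
\end{equation}
Since $k\not\equiv0$, we have $h>-\Lambda$.
There are three possibilities.
\begin{itemize}
\item \emph{Orbitlike}, $h>\Lambda$.
Then $k>0$ everywhere, and $\theta$ changes by $2\pi$ in time $\tau$.
The vertices are the points with $T=\pm e$.
We set $\omega:=0$.
\item \emph{Wavelike}, $|h|<\Lambda$.
Let $\alpha:=\arccos(-h/\Lambda)$.
At a zero of $k$ we have $z=\cos\alpha$, so $T^\perp\neq0$ and $W'\neq0$.
Hence the zeros are isolated, the plane of the curve does not change there, and $\theta'$ changes sign.
The angle $\theta$ oscillates between $\pm\alpha$ with period $2\tau$, which is finite by the last equation in \eqref{eq:theta}.
The vertices are the points with $T=e$ and the inflection points, and $T$ is even about the latter.
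We set $\omega:=\pi$.
\item \emph{Borderline}, $h=\Lambda$.
Then $k=0$ exactly where $T=-e$.
We choose each $e_J$ so that $\theta\in(-\pi,\pi)$ increases on $J$.
If $k$ vanishes at both ends of $J$, we call $\gamma|_{\bar J}$ a \emph{complete loop}.
\end{itemize}
Over a complete loop, and over one period of an orbitlike curve,
\begin{equation}\label{eq:drift}
\int z\,ds=\int_{-\pi}^{\pi}\frac{\cos\theta}{k(\cos\theta)}\,d\theta<0,
\end{equation}
because $k$ is strictly increasing in $z$.

For every oscillating curve, $k$ is even about each vertex and strictly monotone between consecutive ones.
The function $y$ vanishes exactly at the vertices and changes sign there.
Let $A$ be the rotation about $e$ through $\omega$ (in the wavelike case, the map $e\mapsto e$, $e_J\mapsto-e_J$).
Then $T(s+\tau)=AT(s)$ and $W(s+\tau)=AW(s)$.
By \eqref{eq:cons} there is a constant $d$ with
\begin{equation}\label{eq:screw}
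\gamma(s+\tau)=A\gamma(s)+d\,e,
\end{equation}
and consequently
\begin{equation}\label{eq:chord}
|\gamma(s+m\tau)-\gamma(s)|^2=m^2d^2+2(1-\cos m\omega)\,r(s)^2\qquad(m=1,2).
\end{equation}
These identities hold whenever the parameters involved lie in $[0,L]$.

\section{Rigidity under the clamped boundary condition}\label{sec:rigid}

\subsection{Cut-and-paste operations}

Suppose that $\gamma$ is minimal (resp.\ stable), and that $\tilde\gamma\in\Ac$ has the same energy (resp.\ and is sufficiently close to $\gamma$).
Then $\tilde\gamma$ is also minimal (resp.\ stable), so $\tilde\gamma\in C^2$ by Proposition~\ref{prop:EL}.
This is the principle of \cite[Lemma 4.2]{MY}.
We combine it with two operations on a curve $\gamma\in\Ac\cap C^2$.
The first is taken from \cite[Theorem 7.2]{MY}.

\begin{lemma}[Rotation]\label{lem:rot}
Let $n\geq3$ and $0\leq t_1<t_2\leq L$ with $t_2-t_1<L$.
If $T(t_1)$, $T(t_2)$ and $\gamma(t_2)-\gamma(t_1)$ span a line, and $k(t_1),k(t_2)>0$, then $\gamma$ is not stable.
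\end{lemma}

\begin{proof}
One of the two points, say $t_1$, is interior.
The vector $\kappa(t_1)\neq0$ is orthogonal to the line, so there are rotations $R$ arbitrarily close to $I$ that fix the line and move $\kappa(t_1)$.
Replacing $T$ by $RT$ on $[t_1,t_2]$ preserves the boundary data and the energy, but makes $\kappa$ jump at $t_1$.
\end{proof}

For the second operation, let $[s-\ell,s+\ell]\subset(0,L)$ and write
\[
T_\pm:=T(s\pm\ell),\qquad\kappa_\pm:=\kappa(s\pm\ell),\qquad D:=\gamma(s+\ell)-\gamma(s-\ell).
\]
Suppose that $R\in O(n)$ satisfies $RT_\pm=T_\mp$ and $RD=D$.
Replacing $T(t)$ by $RT(2s-t)$ on $[s-\ell,s+\ell]$ gives a curve in $\Ac$ with the same energy.
We call it the \emph{reversal} with data $(s,\ell,R)$.
It is of class $C^2$ only if
\begin{equation}\label{eq:match}
\kappa_-=-R\kappa_+ .
\end{equation}
Such an $R$ exists whenever
\[
G(s,\ell):=D\cdot(T_+-T_-)=\tfrac12\,\partial_s|D|^2
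\]
vanishes.
Indeed, take the reflection in $(T_+-T_-)^\perp$ if $T_+\neq T_-$, and $R=I$ otherwise.

\begin{lemma}[Existence of a reversible arc]\label{lem:rev}
Let $\gamma$ be oscillating with $2\omega\notin2\pi\Z$.
Suppose that $s\in(\tau,L-\tau)$ is not a vertex.
Then $G(s,\ell)=0$ for some $\ell\in(\tau/2,\tau)$, and the corresponding reversal is not of class $C^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:chord} and \eqref{eq:cons},
\[
G(s,\tfrac\tau2)=\tfrac2\Lambda(1-\cos\omega)\,y(s-\tfrac\tau2),\qquad
G(s,\tau)=\tfrac2\Lambda(1-\cos2\omega)\,y(s).
\]
Exactly one vertex lies between $s-\tau/2$ and $s$.
So these numbers have strictly opposite signs, and $\ell$ exists.
The function $k$ takes equal values at two points only if their distance lies in $\tau\Z$ or their midpoint is a vertex.
Hence $|\kappa_+|\neq|\kappa_-|$, and \eqref{eq:match} fails.
\end{proof}

\subsection{Rigidity for minimality}

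\begin{proof}[Proof of Theorem~\ref{thm:global}]
Choose $s\in(\tau,L-\tau)$ that is not a vertex.
If $2\omega\notin2\pi\Z$, use Lemma~\ref{lem:rev}.
Otherwise take $\ell=\tau$.
Then $T_+=T_-$ and $\kappa_+=\kappa_-\neq0$, so the reversal with $R=I$ violates \eqref{eq:match}.
In both cases there is a competitor of equal energy that is not of class $C^2$.
\end{proof}

\subsection{Rigidity for stability}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We may assume that the five vertices are consecutive and, reversing the parameter if necessary, that $s_5<L$.
Put $\sigma:=s_3$ and $\sigma_j:=\sigma+1/j$.
For large $j$ we have $\sigma_j\in(\tau,L-\tau)$, and $\sigma_j$ is not a vertex.

It suffices to find reversals with data $(\sigma_j,\ell_j,R_j)$, not of class $C^2$, such that $\ell_j\to\ell$, $R_j\to R$, and
\begin{equation}\label{eq:limit}
RT(\sigma-t)=T(\sigma+t)\quad\text{for }|t|\leq\ell.
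\end{equation}
Indeed, their curvature vectors are then uniformly bounded and converge to $\kappa$ almost everywhere, so the reversals converge to $\gamma$ in $W^{2,p}$.

\emph{Case 1: $\gamma$ is planar.}
If $k(s_1)=0$, then $\sigma$ is an inflection point of a wavelike curve.
As in \cite{MY}, the choice $\ell_j=\tau$, $R_j=I$ works.
If $k(s_1)>0$, then $n\geq3$ and $T(s_1)=T(s_5)=\pm e$.
Since $\gamma(s_5)-\gamma(s_1)=2d\,e$ by \eqref{eq:screw}, Lemma~\ref{lem:rot} applies.

\emph{Case 2: $\gamma$ is twisted and $2\omega\in2\pi\Z$.}
Take $\ell_j=\tau$, so that $T_+=T_-$, $\kappa_+=\kappa_-$ and $D=2d\,e$.
Let $R_j$ be the hyperplane reflection fixing $e$, $T(\sigma_j+\tau)$ and $E^\perp$.
By \eqref{eq:sym}, the vector $T(\sigma+\tau)=T(\sigma-\tau)$ is fixed by $R_\sigma$, and it is not parallel to $e$.
Hence $R_j\to R_\sigma$, which gives \eqref{eq:limit}.
The $e$-component of \eqref{eq:match} would give $z'(\sigma_j+\tau)=0$, which is false because $\sigma_j$ is not a vertex.

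\emph{Case 3: $\gamma$ is twisted and $2\omega\notin2\pi\Z$.}
Take $\ell_j$ and $R_j$ from Lemma~\ref{lem:rev} with $s=\sigma_j$.
Along a subsequence, $\ell_j\to\ell\in[\tau/2,\tau]$.
From now on $T_\pm$, $\kappa_\pm$ and $D$ refer to $(\sigma,\ell)$.
If $T_+\neq T_-$, then $R_\sigma$ is the reflection in $(T_+-T_-)^\perp$ by \eqref{eq:sym}.
So $R_j\to R_\sigma$, and we are done.

Suppose that $T_+=T_-$.
Neither $A$ nor $A^2$ fixes $T_-$, so $\tau/2<\ell<\tau$.
In particular $\sigma+\ell$ is not a vertex.
By \eqref{eq:sym} we have $G(\sigma,\ell_j)=0=G(\sigma_j,\ell_j)$.
Since $G\in C^1$, Rolle's theorem gives in the limit
\[
0=\partial_sG(\sigma,\ell)=|T_+-T_-|^2+D\cdot(\kappa_+-\kappa_-)=D\cdot(\kappa_+-\kappa_-).
\]
Again by \eqref{eq:sym}, $\kappa_-=-R_\sigma\kappa_+$, and the vectors $T_+$, $D$, $\kappa_+-\kappa_-$ all lie in the two-dimensional subspace of $E$ fixed by $R_\sigma$.
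The last vector is nonzero, its $e$-component being $2z'(\sigma+\ell)$, and it is orthogonal to the other two.
Hence $D$ is parallel to $T_+=T_-$, and Lemma~\ref{lem:rot} shows that $\gamma$ is not stable.
\end{proof}

\section{Closed curves}\label{sec:closed}

To apply Theorem~\ref{thm:local} we need closed twisted curves to have at least three periods.
This follows from the next estimate, known for $f(x)=x^2$ by explicit integration \cite{LS1}.
For $p$-elasticae, compare the limiting angles computed in \cite{G}.

\begin{lemma}\label{lem:angle}
Let $\gamma$ be a twisted oscillating curve, defined on $\R$, with $d=0$.
Then $\pi<\omega<2\pi$.
\end{lemma}

\begin{proof}
Shift the parameter so that $z$ increases on $[0,\tau/2]$, and normalize $\phi(0)=0$.
Then $\phi(\tau/2)=\omega/2$.
Since $d=0$ and $z$ is even, $\int_0^{\tau/2}z\,ds=0$, so $z(0)<0<z(\tau/2)$.
By \eqref{eq:phi}, $W^\perp=\rho^{-1}(-zy+ic)\exp(i\phi)$, and \eqref{eq:cons} becomes
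\begin{equation}\label{eq:pos}
\Lambda\gamma^\perp=\rho^{-1}(y-icz)\exp(i\phi).
\end{equation}

Put $u:=\operatorname{Re}(\exp(-i\omega/2)\gamma^\perp)$.
Then
\[
u(0)=\frac{c|z(0)|}{\Lambda\rho(0)}\sin\frac\omega2,\qquad u(\tau/2)=0,\qquad u'=\rho\cos\Big(\phi-\frac\omega2\Big).
\]
If $\omega\leq\pi$, then $u(0)>0$ and $u'\geq0$ on $[0,\tau/2]$, which is impossible.

On $[0,\tau/2]$ the point $y-icz$ moves through the right half-plane from the positive to the negative imaginary axis.
So $\arg\gamma^\perp$ changes by $\omega/2-\pi$.
On the other hand, \eqref{eq:pos} gives $(\arg\gamma^\perp)'=cz/(\Lambda r^2)$.
By \eqref{eq:cons}, $r$ is strictly increasing in $z$.
Denoting its value at $z=0$ by $r_0$, we obtain
\[
\frac\omega2-\pi=\frac c\Lambda\int_0^{\tau/2}\frac z{r^2}\,ds=\frac c\Lambda\int_0^{\tau/2}z\Big(\frac1{r^2}-\frac1{r_0^2}\Big)ds<0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
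By the inequalities of Jensen and Fenchel, every closed curve has $\F\geq Lf(2\pi/L)$.
So the once covered circle is minimal.

Conversely, let $\gamma$ be stable.
Cut at any point, it is stable for the resulting clamped problem.
Applying Proposition~\ref{prop:EL} with two nearby cut points shows that \eqref{EL} holds on all of $\R$ with one $\lambda$.
If $\lambda=0$, then $\gamma$ is a circle.
It is once covered, since otherwise Lemma~\ref{lem:rot} applies to one full turn.

Suppose that $\lambda\neq0$.
Closedness gives $\int_0^Lz\,ds=0$, which excludes helices.
By \eqref{eq:drift} it also excludes orbitlike curves.
A periodic borderline curve consists of complete loops and points where $z=-1$, so it is excluded as well.
In the remaining cases $L=m\tau$ for an integer $m$, and $d=0$.

If $\gamma$ is wavelike, then $m\geq2$ and $z$ changes sign.
Choose $t$ with $z(t)=0$; then $k(t)>0$.
By \eqref{eq:screw}, the vectors $T(t)$, $T(t+\tau)$ and $\gamma(t+\tau)-\gamma(t)$ are all parallel to $e_J$.
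This contradicts Lemma~\ref{lem:rot}.

If $\gamma$ is twisted, then $m\omega\in2\pi\Z$, and Lemma~\ref{lem:angle} forces $m\geq3$.
Five consecutive vertices span the length $2\tau<L$, which contradicts Theorem~\ref{thm:local}.
\end{proof}

\section{Characterization and uniqueness of minimizers}\label{sec:char}

\subsection{An energy identity}

In this subsection and the next we assume \eqref{H+}.
Then $\hat f\in C^1([0,\infty))$ and $\hat f'(k^2)=a/2$.
Moreover $f$ grows at least quadratically, so curves of finite energy belong to $W^{2,2}$.
For vector-valued $U$ we let $Q[U]$ be the sum of $Q$ over the components.

\begin{lemma}\label{lem:id}
Let $\gamma\in\Ac$ be critical, let $\tilde\gamma\in\Ac$ have finite energy, and put $U:=\tilde T-T$.
Then $U\in H_0^1$, $\int_0^LU\,ds=0$, and
\begin{equation}\label{eq:id}
\F(\tilde\gamma)-\F(\gamma)=\frac12Q[U]+\int_0^L\mathcal R\,ds,
\end{equation}
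where $\mathcal R:=\hat f(\tilde k^2)-\hat f(k^2)-\hat f'(k^2)(\tilde k^2-k^2)\geq0$.
In particular, $Q\geq0$ implies that $\gamma$ is minimal, for any $n\geq2$.
\end{lemma}

\begin{proof}
The first two assertions are the boundary conditions.
Since $|\tilde T|=|T|=1$, we have $2T\cdot U=-|U|^2$.
Integration by parts and \eqref{EL} give
\begin{align*}
\int a(\tilde k^2-k^2)&=\int \big(a|U'|^2+2W\cdot U'\big)\\
&=\int \big(a|U'|^2-2(\lambda-qT)\cdot U\big)=Q[U].\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:var}
Let $\gamma\in\Ac\cap C^2$, and let $V$ be a Lipschitz field with $V\cdot T=0$, $V(0)=V(L)=0$ and $\int_0^LV\,ds=0$.
Then there are $\gamma_\varepsilon\in\Ac$ with $T_\varepsilon=T+\varepsilon V+O(\varepsilon^2)$ in $W^{1,\infty}$.
\end{lemma}

\begin{proof}
Put $M(s):=s(L-s)(I-TT^\top)$.
For small $(\varepsilon,x)\in\R\times\R^n$ let $T_{\varepsilon,x}$ be the normalization of $T+\varepsilon V+Mx$.
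At the origin, the smooth map $(\varepsilon,x)\mapsto\int T_{\varepsilon,x}$ has $\varepsilon$-derivative $\int V=0$ and $x$-derivative $\int M$.
The latter is positive definite because $\gamma$ is not straight.
The implicit function theorem gives $x(\varepsilon)=O(\varepsilon^2)$ with $\int T_{\varepsilon,x(\varepsilon)}=P_1-P_0$.
\end{proof}

\begin{lemma}\label{lem:hyper}
If a stable curve lies in a hyperplane, then $Q\geq0$.
\end{lemma}

\begin{proof}
Let $\nu$ be a unit normal of the hyperplane, and let $\psi$ be Lipschitz with zero boundary values and zero mean.
Apply Lemma~\ref{lem:var} to $V=\psi\nu$.
Since $\kappa\cdot\nu=0$, we have $k_\varepsilon^2-k^2=O(\varepsilon^2)$ uniformly, and so $\mathcal R=o(\varepsilon^2)$ uniformly.
Thus \eqref{eq:id} yields $0\leq\frac12\varepsilon^2Q[\psi]+o(\varepsilon^2)$.
The claim follows by density.
\end{proof}

\begin{lemma}\label{lem:loop}
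If $n\geq3$, a stable curve contains no complete loop and lies in a three-dimensional affine subspace.
\end{lemma}

\begin{proof}
A complete loop in a stable curve is planar and is stable for its own boundary data.
By Lemma~\ref{lem:hyper} it suffices to show that $Q\geq0$ fails on such a loop.
Let $\ell$ be its length and $\bar z$ the mean of $z$.
By \eqref{eq:drift}, $\bar z\in(-1,0)$.
The function $y=az'$ vanishes at both ends and satisfies $y'=\Lambda-qz$.
Hence
\[
\int qz=\Lambda\ell,\qquad\int az'^2=\int qz^2-\Lambda\ell\bar z,\qquad\int q=\int kw+\Lambda\ell\bar z,
\]
and therefore
\[
Q[z-\bar z]=\Lambda\ell\bar z(1-\bar z^2)-\bar z^2\int kw<0.
\]

It remains to correct the boundary values.
Let $a_*$ be the maximum of $a$ on the loop.
Since $a$ is nondecreasing in $k$,
\[
\frac{w^2}{2a_*}\leq g(w)=\Lambda(1+\cos\theta)\leq\frac\Lambda2(\pi-|\theta|)^2.
\]
So a primitive $\xi$ of $ds/a=d\theta/w$ maps the open loop onto $\R$.
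Take $\eta\in C_c^\infty(\R;[0,1])$ with $\eta(0)=1$, and put $\eta_j:=\eta(\xi/j)$.
Then $\eta_j\to1$ pointwise and $\int a\eta_j'^2\,ds=O(1/j)$.
Choose constants $z_j\to\bar z$ so that $\psi_j:=\eta_j(z-z_j)$ has zero mean.
Then $Q[\psi_j]\to Q[z-\bar z]<0$, as required.

On a borderline curve without complete loops, each component of $\{k>0\}$ contains $0$ or $L$.
There are thus at most two components, and $T$ spans at most three dimensions.
For all other critical curves this was shown in Section~\ref{sec:structure}.
\end{proof}

\subsection{Proofs of the theorems}

The set $\Ac$ contains smooth curves, and $f(|\cdot|)$ is convex with at least quadratic growth.
The direct method in $W^{2,2}$ therefore gives a minimizer among all curves of finite energy.
It is of class $C^2$ by Proposition~\ref{prop:EL} with $p=2$, so it belongs to $\Ac$.

\begin{proof}[Proof of Theorem~\ref{thm:char}]
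By Lemma~\ref{lem:id}, $Q\geq0$ implies minimality.
Let $\gamma$ be stable, and suppose that $n\geq4$ or that $\gamma$ is planar.
Then $\gamma$ lies in a hyperplane, by Lemma~\ref{lem:loop} in the first case.
So $Q\geq0$ by Lemma~\ref{lem:hyper}.
This proves (ii), and (i) for $n\geq4$.

Let $n=3$ and let $\gamma$ be minimal.
Take a minimizer $\gamma^*$ in $\R^4\supset\R^3$ with the same boundary data.
By Lemma~\ref{lem:loop} it lies in a three-dimensional affine subspace, so an isometry fixing the boundary data moves it into $\R^3$.
Hence $\F(\gamma)\leq\F(\gamma^*)$, and $\gamma$ is minimal in $\R^4$.
This gives $Q\geq0$ and completes (i).

To prove (iii), let $\gamma$ be twisted, so that $a>0$.
The solutions of
\begin{equation}\label{eq:SL}
(a\psi')'+q\psi=\text{const}
\end{equation}
form a three-dimensional space.
By \eqref{EL} they are exactly the functions $T\cdot v$ with $v\in E$.
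Thus the three vectors in (iii) are dependent at $s=\ell$ if and only if \eqref{eq:SL} has a nonzero solution in
\[
X_\ell:=\Big\{\psi\in H_0^1(0,\ell):\int_0^\ell\psi\,ds=0\Big\}.
\]

Let $\mu(\ell)$ be the minimum of $Q[\psi]/\int\psi^2$ over $X_\ell\setminus\{0\}$, with $\psi$ extended by zero.
Rescaling to a fixed interval shows that $\mu$ is continuous and positive for small $\ell$.
If $\mu(\ell)=0$, a minimizer solves \eqref{eq:SL} on $(0,\ell)$.
So independence on $(0,L)$ implies $\mu(L)\geq0$, that is, $Q\geq0$.

Conversely, suppose that $Q\geq0$ and that $\psi\in X_\ell$ solves \eqref{eq:SL} on $(0,\ell)$ for some $\ell<L$.
Its extension by zero has $Q[\psi]=0$, so it minimizes $Q$ in $X_L$ and solves \eqref{eq:SL} on $(0,L)$.
As it vanishes on $(\ell,L)$, the constant is zero and $\psi\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $\gamma$ and $\tilde\gamma$ be minimizers.
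Both are critical, and $Q\geq0$ for $\gamma$.
By \eqref{eq:id}, $\mathcal R\equiv0$ and $Q[U]=0$.
The first identity says that $\hat f$ is affine between $k^2$ and $\tilde k^2$, so $\tilde a=a$.
The second says that each component of $U$ minimizes $Q$, so $(aU')'+qU$ is constant.

Since $aU'=\tilde W-W$, it follows that $\tilde W'+q\tilde T$ is constant.
Comparing with \eqref{EL} for $\tilde\gamma$, we see that $(q-\tilde q)\tilde T$ is constant.
As $\tilde\gamma$ is not straight, $q=\tilde q$.
By \eqref{eq:h} we have $q=kw+g(w)-h$, where $kw+g(w)$ is strictly increasing in $k$.
Hence $k-\tilde k$ has everywhere the sign of $h-\tilde h$.
The energies are equal, so $k=\tilde k$ and $h=\tilde h$.

Now \eqref{eq:h} gives $\lambda\cdot T=\tilde\lambda\cdot\tilde T$.
Therefore $\lambda\cdot W=a(\lambda\cdot T)'=\tilde\lambda\cdot\tilde W$.
From $(\lambda\cdot W)'=|\lambda|^2-q\,\lambda\cdot T$ we get $|\lambda|=|\tilde\lambda|$.
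If $\lambda=0$, the curves are circular arcs of equal radius.
Otherwise they share $\Lambda,h,z,y,c$, and so are of the same type.
Twisted curves are then congruent by \eqref{eq:phi}.
Orbitlike and wavelike curves are congruent because they are planar with the same signed curvature up to a global sign.

In the borderline case both curves have the same angle $\theta$ on each component of $\{k>0\}$, since $\cos\theta=z$ and $\sin\theta=-y/w$.
With one component they are congruent.
Otherwise Lemma~\ref{lem:loop} leaves exactly two components $J_0\ni0$ and $J_1\ni L$.
Integrating the last equation of \eqref{eq:theta} gives
\[
\Lambda(P_1-P_0)^\perp=w(0)e_{J_0}-w(L)e_{J_1},\qquad w(0),w(L)>0.
\]
The length of $(P_1-P_0)^\perp$ is determined by $|P_1-P_0|$ and $\int z$.
So $e_{J_0}\cdot e_{J_1}$ is the same for both curves, and they are congruent.

In all cases $\tilde T=BT$ for some $B\in O(n)$, which necessarily fixes $V_0$, $V_1$ and $P_1-P_0$.
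If these vectors are independent, then $T$ lies in their span by Lemma~\ref{lem:loop}, and $\tilde\gamma=\gamma$.
\end{proof}

\subsection{Examples and optimality}

\begin{remark}[Monotone curvature]\label{rem:monotone}
Assume \eqref{H+}.
On a wavelike or orbitlike curve, $\psi_0:=\sin\theta$ solves $(a\psi_0')'+q\psi_0=0$.
If $\psi_0$ has no zero in an open interval $J$, then
\[
Q[\psi]=\int a\psi_0^2\big((\psi/\psi_0)'\big)^2\,ds\geq0\qquad\text{for }\psi\in C_c^\infty(J),
\]
and hence $Q[\psi]\geq0$ on $H^1_0(J)$.
By \eqref{eq:theta} this applies to $J=(0,L)$ when the signed curvature is monotone.
Such curves are therefore minimal in every $\R^n$.
For these two types, this extends the minimality assertion of \cite{MW} to all dimensions and all $p\geq2$.
\end{remark}

\begin{remark}[Optimality of Theorems~\ref{thm:global} and~\ref{thm:local}]\label{rem:optimal}
Let $f(x)=x^2/2$.
Take the wavelike curve with $\Lambda=1$, $\theta(0)=0$ and $L=2\tau$, which has five vertices.
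Here $a=1$, and $q=k^2+\cos\theta$ is even about $s=\tau$.
So $Q$ splits into its odd and even parts about $\tau$.
On odd functions it is nonnegative by Remark~\ref{rem:monotone}.

On $[0,2\pi]$, even functions with zero mean and zero boundary values satisfy $\int\psi'^2\geq\mu\int\psi^2$ for some $\mu>1$.
This follows from Wirtinger's inequality and compactness, since the even extremal $\cos s$ does not vanish at the ends.
As the amplitude $\alpha$ tends to $0$, we have $\tau\to\pi$ and $q\to1$ uniformly.
Hence $Q\geq0$ for small $\alpha$, and the curve is minimal in every $\R^n$.
\end{remark}

\begin{remark}[Optimality of the range $p\geq2$]\label{rem:p}
Let $f(x)=x^p/p$, and consider the helix with
\[
T=(\rho\cos s,\rho\sin s,z),\qquad\rho^2+z^2=1,\quad 0<z<1,\quad\rho>0 .
\]
It is critical with $a=q=\rho^{p-2}$.
The determinant of the vectors in Theorem~\ref{thm:char}\,(iii) is a nonzero constant multiple of $\sin\frac s2\,(\sin\frac s2-\frac s2\cos\frac s2)$, whose first positive zero is $2\pi$.
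For $L=2\pi$ we also have $Q\geq0$, by Wirtinger's inequality.

Let $N,B$ be the Frenet normals, so that $N'=-\rho T+zB$ and $B'=-zN$.
Apply Lemma~\ref{lem:var} on $[0,2\pi]$ to
\[
V=\tfrac{pz}{p-1}\sin^2s\,N+\sin2s\,B.
\]
Since $k>0$, identity \eqref{eq:id} holds without \eqref{H+}, although $\mathcal R$ may be negative.
It gives
\begin{align*}
\F(\gamma_\varepsilon)-\F(\gamma)
&=\frac{a\varepsilon^2}2\int_0^{2\pi}\big(|V'|^2-|V|^2+(p-2)(N\cdot V')^2\big)\,ds+o(\varepsilon^2)\\
&=\frac{\pi a\varepsilon^2}2\Big(3-\frac{2p-1}{p-1}z^2\Big)+o(\varepsilon^2).
\end{align*}
If $p<2$ and $z$ is close to $1$, this is negative.
So the helix satisfies the conditions in (i) and (iii) but is not even stable.
\end{remark}

\begin{remark}[Optimality of $n\geq4$]\label{rem:3}
For $p=2$ and $L>2\pi$, the helix above is not minimal, by Theorem~\ref{thm:char}\,(iii).
However, it is stable in $\R^3$ when $L$ is close to $2\pi$.
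Otherwise \eqref{eq:id} gives $L_j\downarrow2\pi$ and fields $U_j\in H_0^1(0,L_j;\R^3)$ of zero mean with
\[
\|U_j\|_\infty\to0,\qquad 2T\cdot U_j=-|U_j|^2,\qquad\int|U_j'|^2<\int|U_j|^2 .
\]
A subsequence of $U_j/\|U_j\|_{L^2}$ converges uniformly on $[0,2\pi]$ to a field $V\neq0$.
This field has zero mean and zero boundary values, satisfies $V\cdot T=0$, and attains equality in Wirtinger's inequality.
Thus $V=b\sin s$ with $b\perp T(s)$ for all $s$, which forces $b=0$, a contradiction.
\end{remark}

\end{document}
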